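\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Fractional Hardy inequalities in convex domains]{Sharp fractional Hardy inequalities in convex domains: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $ps<1$ we show that the sharp fractional Hardy inequality of the half-space extends to all convex domains if and only if $p\geq p_*(ps)$, where $1<p_*<2$ is independent of the dimension. This answers a question of Bianchi, Brasco and Zagati. The proof compares different values of $p$ by means of a single supersolution that is convex in logarithmic coordinates.
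\end{abstract}

\maketitle

\section{Introduction and main results}

Our starting point is the paper \cite{FS} of Frank and Seiringer. Extending the case $p=2$ of \cite{BD}, they showed that for $1\le p<\infty$, $0<s<1$ and $ps\neq1$ the best constant in
\begin{equation}\label{eq:fs}
\iint_{\R^N_+\times\R^N_+}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\ge \mathcal D_{N,p,s}\int_{\R^N_+}\frac{|u|^p}{x_N^{ps}}\,dx,\qquad u\in C_0^\infty(\R^N_+),
\end{equation}
is $\mathcal D_{N,p,s}=A_{N,ps}\mathcal D_{1,p,s}$, where
$$
A_{N,\sigma}=\pi^{\frac{N-1}2}\frac{\Gamma(\frac{1+\sigma}2)}{\Gamma(\frac{N+\sigma}2)},\qquad
\mathcal D_{1,p,s}=2\int_0^1\frac{|1-r^{(ps-1)/p}|^p}{(1-r)^{1+ps}}\,dr .
$$
Extend $u$ by zero and add the interaction with the lower half-space to both sides. Then \eqref{eq:fs} becomes the case $\Omega=\R^N_+$ of
\begin{equation}\label{eq:main}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\ge A_{N,ps}\Big(\mathcal D_{1,p,s}+\frac2{ps}\Big)\int_\Omega\frac{|u|^p}{d_\Omega^{ps}}\,dx
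\end{equation}
for $u\in C_0^\infty(\Omega)$, where $d_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$. We ask when the half-space can be replaced here by an \emph{arbitrary convex domain}.

For $ps>1$, Loss and Sloane \cite{LS} showed that this replacement is possible even in \eqref{eq:fs}. For $ps\le1$ the analogue of \eqref{eq:fs} fails on bounded convex domains with any positive constant \cite{D1}, whereas \eqref{eq:main} holds with some positive constant \cite{BC}. Bianchi, Brasco and Zagati \cite{BBZ} proved \eqref{eq:main} for convex $\Omega$ when $ps\ge1$ or $p=2$, and posed the case $ps<1$, $p\ne2$ as an open problem. Bianchi, Stefani and Zagati \cite{BSZ} found counterexamples for $p=1$ and for $p$ close to $1$. To our knowledge, \eqref{eq:main} was not known for any $p\neq2$ with $ps<1$, even on a bounded interval; see \cite{CJTZ} for a recent account. For improvements of \eqref{eq:fs} by remainder terms we refer to \cite{DF,DK,KS}.

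Our main result is that in the range $ps<1$ the answer is governed by a single threshold.

\begin{theorem}[\textbf{Sharp Hardy inequality in convex domains}]\label{main}
There is a function $p_*:(0,1)\to(1,2)$ such that the following holds for all $N\ge1$, $1\le p<\infty$ and $0<s<1$ with $ps<1$.
\begin{enumerate}
\item[(a)] If $p\ge p_*(ps)$, in particular if $p\geq 2$, then \eqref{eq:main} holds for every non-empty open convex set $\Omega\subsetneq\R^N$. The constant is optimal for each such $\Omega$.
\item[(b)] If $p<p_*(ps)$, then \eqref{eq:main} fails for $\Omega=\R^{N-1}\times(0,2)$ and for some bounded convex $\Omega$.
\end{enumerate}
\end{theorem}

For $p\ge2$ the weight can be increased to the one used in \cite{LS} for $ps>1$, and for that weight the threshold is exactly $2$. For $e\in\Sph^{N-1}$ put $\delta_e(x)=\sup\{t:x+te\in\Omega\}\in(0,\infty]$.

\begin{theorem}[\textbf{Sharp Hardy inequality with a larger weight}]\label{strong}
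Let $N\ge1$, $1\le p<\infty$ and $0<s<1$ with $ps<1$. The inequality
\begin{multline}\label{eq:strong}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\\
\ge\frac12\Big(\mathcal D_{1,p,s}+\frac2{ps}\Big)\int_\Omega|u|^p\int_{\Sph^{N-1}}\Big(\frac1{\delta_e}+\frac1{\delta_{-e}}\Big)^{ps}de\,dx
\end{multline}
holds for all open convex $\Omega\subsetneq\R^N$ and all $u\in C_0^\infty(\Omega)$ if and only if $p\ge2$.
\end{theorem}

Our last result concerns the behavior of $p_*$ at the two ends of its domain.

\begin{theorem}[\textbf{Size of the critical exponent}]\label{size}
One has $p_*(\sigma)>7/4$ for all sufficiently small $\sigma$. As $\sigma\to1$,
$$
p_*(\sigma)=1+(1+o(1))\,\frac{\log L}{L},\qquad L=\log\frac1{1-\sigma}.
$$
\end{theorem}

The main point is that, for fixed $ps$, the validity of \eqref{eq:main} is monotone in $p$. The $p$-th power of the half-space ground state, $x_N^{ps-1}$, depends only on $ps$. We show that if the $p$-th power of a supersolution on an interval is convex in logarithmic coordinates, then it yields a supersolution for every larger $p$ as well. We then show that such a supersolution exists whenever the inequality holds.

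We close with two open questions. We have no closed formula for $p_*$, and we do not know whether it is decreasing. We also do not determine the best constant of an interval for $1<p<p_*$.

\section{Proofs}

\subsection{Hardy inequalities on an interval}

We fix $\sigma\in(0,1)$ and let $p$ vary, with $s=\sigma/p$. We abbreviate
$$
a=1-\sigma,\quad \alpha=a/p,\quad \nu=p-1,\quad D_p=\mathcal D_{1,p,\sigma/p},\quad \Lambda_p=D_p+2/\sigma .
$$
Let $I=(0,2)$, $d(x)=\min\{x,2-x\}$, $k(t)=|t|^{-1-\sigma}$ and $K(x,y)=k(x-y)+k(2-x-y)$. Everything will be reduced to the inequality
\begin{equation}\label{eq:H}
\cE_p[u]:=\iint_{\R\times\R}|u(x)-u(y)|^pk(x-y)\,dx\,dy\ge\Lambda_p\int_I w|u|^p\,dx,\qquad u\in C_0^\infty(I),
\end{equation}
with $w=d^{-\sigma}$ or $w=w^\sharp:=(\frac1x+\frac1{2-x})^\sigma$. Let $P$ be the set of $p\geq1$ for which \eqref{eq:H} holds with $w=d^{-\sigma}$.

We use the ground state method of \cite{FrSe,FS} in a form in which $p$ enters only through a probability measure. The underlying decomposition is the usual one for $f$-divergences; see, e.g., \cite{LV}. For $p>1$ let $\pi_p$ be the probability measure on $(1,\infty)$ with distribution function $(1-z^{-1/p})^\nu$. Differentiation shows that $\int_1^tz\,d\pi_p=(t^{1/p}-1)^\nu$. Hence, for $f,g,r\ge0$,
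\begin{equation}\label{eq:layer}
(f^{1/p}-g^{1/p})_+^p=\int(f-zg)_+\,d\pi_p(z),\qquad \int\chi_z(r^p)\,d\pi_p(z)=1-F(r),
\end{equation}
where
$$
\chi_z(t)=\mathbf 1_{\{zt<1\}}-z\mathbf 1_{\{t>z\}},\qquad F(r)=1-\operatorname{sgn}(1-r)|1-r|^\nu .
$$
For $\rho\ge0$ on $\R$ with $\rho(x)>0$ we set
$$
\gamma_\rho(x,z)=\int_\R\chi_z\Big(\frac{\rho(y)}{\rho(x)}\Big)k(x-y)\,dy,\qquad V_{p,\rho}(x)=2\int\gamma_\rho(x,z)\,d\pi_p(z).
$$
Write $r_y=(\rho(y)/\rho(x))^{1/p}$. Since $\chi_z$ is non-increasing and $\chi_z(1)=0$, Tonelli's theorem gives
\begin{equation}\label{eq:V}
V_{p,\rho}(x)=2\int_\R(1-F(r_y))\,k(x-y)\,dy
\end{equation}
and, for a second function $\tilde\rho$ with $V_{p,\tilde\rho}(x)$ finite,
\begin{equation}\label{eq:diff}
V_{p,\rho}(x)-V_{p,\tilde\rho}(x)=2\int_\R(F(\tilde r_y)-F(r_y))\,k(x-y)\,dy,
\end{equation}
in each case provided that the positive part of the integrand is integrable.

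For the power $\rho=x^{-b}\mathbf 1_{\{x>0\}}$ with $0<b\le a$, one finds $\gamma_\rho(x,z)=x^{-\sigma}G(z,z^{1/b})$, where
$$
\sigma G(z,\tau)=1+z-(z\tau^\sigma-1)(\tau-1)^{-\sigma}.
$$
The function $G(z,z^{1/b})$ is bounded, locally uniformly in $b\in(0,a]$. So $V_{p,\rho}=\Lambda_p(b)x^{-\sigma}$ with a constant $\Lambda_p(b)$ that is continuous in $b$. From now on $\lambda=z^{1/a}$. H\"older's inequality gives $1+(\lambda-1)^a(\tau-1)^\sigma\le\lambda^a\tau^\sigma$, that is,
\begin{equation}\label{eq:holder}
G(z,\tau)\le G(z,\lambda)=\frac{1+\lambda^a-(\lambda-1)^a}{\sigma}=:\gamma_0(z)\qquad(\tau>1).
\end{equation}
The function $\gamma_0$ decreases strictly from $2/\sigma$ to $1/\sigma$. Moreover,
$$
\int_0^1(r^{-a}-z)_+(1-r)^{-1-\sigma}dr=\gamma_0(z)-1/\sigma .
$$
By \eqref{eq:layer} this gives $\Lambda_p(a)=2\int\gamma_0\,d\pi_p=\Lambda_p$. Taking $z=1$ gives $D_1=2/\sigma$.

For $0<b\le a$ let $\cC_b$ be the class of functions $\rho$ that are positive on $I$, vanish outside $I$, satisfy $\rho(2-x)=\rho(x)$, and for which
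$$
(-\infty,0]\ni\xi\mapsto\log\rho(e^\xi)\quad\text{is continuous and convex, with slopes in }[-b,0].
$$
We write $\cC=\cC_a$ and specify its elements by their values on $(0,1]$. For $\rho\in\cC$, the slope bound shows that the integrand defining $\gamma_\rho(x,z)$ vanishes for $|x-y|<(1-1/\lambda)d(x)$.

\begin{lemma}\label{shape}
Let $\rho\in\cC$, $x\in(0,1]$ and $z_0=\rho(x)/\rho(1)$. For $1<z<z_0$ one has $\gamma_\rho(x,z)\le x^{-\sigma}\gamma_0(z)$. For the remaining $z>1$, the function $\gamma_\rho(x,\cdot)$ is non-decreasing, with limit $(x^{-\sigma}+(2-x)^{-\sigma})/\sigma$. In particular,
\begin{equation}\label{eq:upper}
\gamma_\rho(x,z)\le\tfrac2\sigma x^{-\sigma},\qquad V_{p,\rho}(x)\le\tfrac4\sigma x^{-\sigma},\qquad V_{p,\rho}(x)\le\Lambda_px^{-\sigma}+\tfrac2\sigma .
\end{equation}
Moreover, if $\rho_n\to\rho$ pointwise in $\cC$ and $x_n\to x$ in $(0,1]$, then
\begin{equation}\label{eq:usc}
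\limsup_{n\to\infty}V_{p,\rho_n}(x_n)\le V_{p,\rho}(x).
\end{equation}
\end{lemma}

\begin{proof}
If $z<z_0$, choose $\tau\in(1,1/x)$ with $z\rho(\tau x)=\rho(x)$. Then $z\rho\ge\rho(x)$ on $(0,\tau x]$ and, by convexity, $\rho>z\rho(x)$ on $(0,x/\tau)$. Thus $\gamma_\rho(x,z)\le x^{-\sigma}G(z,\tau)$, and \eqref{eq:holder} applies.

If $z\ge z_0$, write $\{y\in(0,1]:\rho(y)>z\rho(x)\}=(0,y_z)$. Then
\begin{equation}\label{eq:large}
\gamma_\rho(x,z)=\frac{x^{-\sigma}+(2-x)^{-\sigma}}\sigma-\lambda^{-\sigma}\,(\lambda y_z)\int_0^1K(x,ty_z)\,dt .
\end{equation}
By the slope bound, $\lambda y_z$ is non-increasing in $z$. Since $K(x,\cdot)$ increases on $(0,x)$, the subtracted term decreases to zero.

Finally, for all but countably many $z$ the sets $\{\rho=z^{\pm1}\rho(x)\}$ have measure zero. For these $z$ we have $\gamma_{\rho_n}(x_n,z)\to\gamma_\rho(x,z)$ by dominated convergence. Fatou's lemma and \eqref{eq:upper} give \eqref{eq:usc}.
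\end{proof}

\begin{proposition}\label{hardy}
Let $p>1$ and $\rho\in\cC$. Then
\begin{equation}\label{eq:gs}
\cE_p[u]\ge\int_IV_{p,\rho}|u|^p\,dx,\qquad u\in C_0^\infty(I).
\end{equation}
If \eqref{eq:H} holds with $w=d^{-\sigma}$ or $w=w^\sharp$, then, with the same $w$,
\begin{equation}\label{eq:nec}
\int_0^1\rho\,(V_{p,\rho}-\Lambda_pw)\,dx\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We may replace $u$ by $|u|$. With $f=|u|^p$,
\begin{align*}
\iint(f(x)-zf(y))_+k(x-y)\,dx\,dy&\ge\iint_{\{\rho(x)>z\rho(y)\}}(f(x)-zf(y))k(x-y)\,dx\,dy\\
&=\int_If(x)\gamma_\rho(x,z)\,dx .
\end{align*}
Integrating against $2\,d\pi_p$, which is justified by \eqref{eq:upper}, gives \eqref{eq:gs}.

If $\rho\in\cC_b$ with $b<a$, then $\rho d^{-\sigma}$ is integrable, and the same computation applies to $f=\rho$ with equality. Thus $\cE_p[\rho^{1/p}]=\int_I\rho V_{p,\rho}\,dx<\infty$. By dilation about $x=1$ and mollification, $\rho^{1/p}$ is a limit in $W^{s,p}(\R)$ of functions in $C_0^\infty(I)$. So \eqref{eq:H} implies \eqref{eq:nec} in this case. For general $\rho\in\cC$, normalize $\rho(1)=1$, apply this to $\rho^t$ and let $t\uparrow1$. By \eqref{eq:upper} the integrands are bounded above by $2\rho/\sigma\in L^1$, so \eqref{eq:usc} and Fatou's lemma give \eqref{eq:nec}.
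\end{proof}

If $\nu>\sigma$, the proof of \eqref{eq:gs} also applies to any integrable $\rho$ that vanishes outside $I$ and is positive and locally Lipschitz in $I$. Indeed, \eqref{eq:V} then converges absolutely and locally uniformly.

The next lemma is an instance of the classical monotone likelihood ratio argument \cite{K}.

\begin{lemma}\label{compare}
Let $1<p<q$ and $z_*\in[1,\infty)$. Let $\Gamma$ be bounded above, with $\Gamma\le0$ on $(1,z_*)$ and $\Gamma>0$ on $(z_*,\infty)$. If $\int\Gamma\,d\pi_p\ge0$, then $\int\Gamma\,d\pi_q>0$. Consequently, for $\rho\in\cC$ and $x\in(0,1]$,
\begin{equation}\label{eq:mono}
V_{p,\rho}(x)\ge\Lambda_px^{-\sigma}\quad\Longrightarrow\quad V_{q,\rho}(x)\ge\Lambda_qx^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
At $z=e^t$ the density of $\pi_p$ is $\frac{p-1}pz^{-3/2}(2\sinh\frac t{2p})^{p-2}$. The logarithmic $t$-derivative of the last factor is $(p-2)g(c)/t$, where $c=t/(2p)$ and $g(c)=c\coth c$. Since $0<cg'<g$, we have $\partial_p[(p-2)g(c)]=g-(1-2/p)cg'>0$. Hence $j=d\pi_q/d\pi_p$ is strictly increasing, and $\int\Gamma\,d\pi_q>j(z_*)\int\Gamma\,d\pi_p$ if $z_*>1$. The case $z_*=1$ is trivial. By Lemma \ref{shape}, the result applies to $\Gamma=\gamma_\rho(x,\cdot)-x^{-\sigma}\gamma_0$, which gives \eqref{eq:mono}.
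\end{proof}

\subsection{Supersolutions that are convex in logarithmic coordinates}

In this subsection $1<p\le2$ is fixed, and we write $W_\rho(x)=x^\sigma V_{p,\rho}(x)$. We shall prove

\begin{proposition}\label{super}
If $p\in P\cap(1,2]$, then there is a $\rho\in\cC$ with $W_\rho\ge\Lambda_p$ on $(0,1]$.
\end{proposition}

We use Perron's method, as in \cite{I}, but inside the class $\cC$. As in the convex envelope method of \cite{ALL}, the difficulty lies in the intervals on which the convexity constraint is active. They are handled by the following minimum principle.

\begin{lemma}\label{minimum}
Let $\rho\in\cC$ be a multiple of $x^{-b}$ on $(x_1,x_2)$, where $0\le x_1<x_2\le1$ and $0<b\le a$. Then $W_\rho$ is of class $C^2$ and has no local minimum in $(x_1,x_2)$. At the endpoints it tends to $W_\rho(x_i)\in[-\infty,\infty)$, where $W_\rho(0):=\Lambda_p(b)$.
\end{lemma}

\begin{proof}
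Put $\beta=b/p<1/p$, $\epsilon=2-p=1-\nu$ and $\theta=x\frac d{dx}$. Normalize so that $\omega:=\rho^{1/p}=x^{-\beta}$ on $(x_1,x_2)$. By convexity, $\omega(y)\ge y^{-\beta}$ on $(0,1]$. Comparing $\rho$ with $x^{-b}\mathbf 1_{\{x>0\}}$ by \eqref{eq:diff}, we get for $x\in[x_1,x_2]\cap(0,1)$
\begin{equation}\label{eq:decomp}
\tfrac12\big(\Lambda_p(b)-W_\rho(x)\big)=\Xi(x)+\nu\int_{(0,x_1)\cup(x_2,1)}\int_{y^{-\beta}}^{\omega(y)}\phi(x;y,U)\,dU\,dy,
\end{equation}
where
\begin{align*}
\Xi(x)&=\int_0^{1/x}F(\eta^{-\beta})\,k(2/x-1-\eta)\,d\eta-\int_{1/x}^\infty F(\eta^{-\beta})\,k(\eta-1)\,d\eta,\\
\phi(x;y,U)&=x^{\sigma+\beta}\,|1-Ux^\beta|^{-\epsilon}K(x,y).
\end{align*}
For $x_1<x<x_2$ we have $Ux^\beta\ge(x/x_1)^\beta>1$ if $y<x_1$, and $x^\beta\le Ux^\beta\le(x/x_2)^\beta<1$ if $y>x_2$. The first two $x$-derivatives of $\phi$ are therefore bounded by a multiple of $\phi$, locally uniformly in $x$, and we may differentiate under the integral.

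\emph{Step 1: The endpoints.} The function $x^{-\sigma-\beta\nu}\phi=|x^{-\beta}-U|^{-\epsilon}K(x,y)$ decreases in $x$ if $y<x_1$ and increases if $y>x_2$. Monotone convergence gives the assertion at endpoints in $(0,1)$. If $x_1=0$, the right side of \eqref{eq:decomp} is $O(x^\sigma)$ as $x\to0$. If $x_2=1$ and $\nu>\sigma$, continuity at $1$ follows from \eqref{eq:V}. If $x_2=1$ and $\nu\le\sigma$, then $W_\rho(1)=-\infty$ by \eqref{eq:V}, and we use \eqref{eq:usc}.

Now fix $x\in(x_1,x_2)$ and set
\begin{gather*}
Q=\frac x{2-x},\qquad \kappa=1+Q,\qquad R=\frac{x^\beta}{1-x^\beta},\qquad \bar\mu=\beta\Big(1+\frac{\epsilon R}2\Big),\\
\mu=\min\{\bar\mu,\kappa\},\qquad M=\sigma+(1+\sigma)Q+\mu .
\end{gather*}
We shall show that, at the point $x$,
\begin{equation}\label{eq:goal}
\theta^2\phi\ge M\theta\phi\qquad\text{and}\qquad\theta^2\Xi>M\theta\Xi .
\end{equation}
Then $\theta^2W_\rho<M\theta W_\rho$ at $x$, which is impossible at a local minimum.

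\emph{Step 2: The inequality for $\phi$.} Write $\phi=\phi_1+\phi_2$ according to the two terms of $K$, and put $\ell_i=\theta\log\phi_i$. Then
$$
\theta^2\phi_i-M\theta\phi_i=\big(\ell_i(\ell_i-M)+\theta\ell_i\big)\phi_i .
$$
With $c=\sigma+\beta+\epsilon\beta Ux^\beta/(1-Ux^\beta)$ we have
$$
\ell_1=c+\frac{(1+\sigma)x}{y-x},\qquad \ell_2=c+\frac{(1+\sigma)x}{2-x-y},\qquad\theta\ell_1\ge0,\qquad\theta\ell_2\ge(1+\sigma)Q\kappa .
$$
If $y>x_2$, then $c\ge\sigma+\beta+\epsilon\beta R$. So $\ell_1,\ell_2\ge M$ and we are done.

Let $y<x_1$. Since $\theta^2\phi\ge0$ and $0<M\le M':=(1+\sigma)\kappa+Q$, it suffices to show $\theta^2\phi\ge M'\theta\phi$. We have $\delta:=1+\sigma-c\ge1-\beta\nu\ge1/2$ and $\ell_1\le-\delta$. Hence $\ell_1(\ell_1-M')\ge\delta^2+\delta M'$. Moreover, $t:=M'-\ell_2\le\delta+Q$, and therefore
$$
\ell_2(M'-\ell_2)=t(1+\sigma)\kappa+t(Q-t)\le(\delta+Q)(1+\sigma)\kappa+\tfrac14\le\delta M'+\theta\ell_2+\delta^2 .
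$$
Thus $\theta^2\phi-M'\theta\phi\ge(\delta^2+\delta M')(\phi_1-\phi_2)$. This is non-negative because $x-y\le2-x-y$.

\emph{Step 3: A formula for $\Xi$.} For $0<y\le1$ put
$$
r=(x/y)^\beta,\qquad n(y)=\beta\nu\, r|1-r|^{-\epsilon},\qquad \Psi(y)=\Big(\frac{2-x}{2-x-y}\Big)^{1+\sigma}-1,
$$
so that $n=-y\,\partial_yF(r)$. Differentiating $\Xi$ and substituting $y=x\eta$ gives $\theta\Xi=2x^\sigma(2-x)^{-1-\sigma}\Pi$, where
$$
\Pi=\int_0^1F(r)\Psi'\,dy-F(x^\beta)(1+\Psi(1))=\int_0^1n\Psi\,\frac{dy}y-F(x^\beta).
$$
The second inequality in \eqref{eq:goal} is thus equivalent to $\theta\Pi>\mu\Pi$. In the variable $\eta$, the function $n$ does not depend on $x$, and $\Psi$ depends only on $\eta Q$. Since $\theta Q=\kappa Q$,
$$
\theta\Pi=\kappa\int_0^1n\Psi'\,dy-n(1)\Psi(1)-n(1).
$$
We integrate by parts on $(x^2,1)$, using $-yn'/n=\beta+\epsilon\beta r/(1-r)$. In doing so we omit the interval $(xe^{-h},xe^h)$, whose two boundary terms cancel up to $O(h^\nu)$, and let $h\to0$. With $S=\int_{x^2}^1n\Psi\,dy/y$ the result is
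\begin{align}
\theta\Pi-\mu\Pi={}&\int_0^{x^2}n\Big(\kappa\Psi'-\mu\frac\Psi y\Big)dy+\Big[Q\int_{x^2}^1n\Psi'\,dy-n(x^2)\Psi(x^2)\Big]\notag\\
&+(\beta-\mu)S+\epsilon\beta\;\mathrm{p.v.}\!\int_{x^2}^1\frac{r\,n\Psi}{1-r}\,\frac{dy}y+\mu F(x^\beta)-n(1).\label{eq:terms}
\end{align}

\emph{Step 4: Estimating \eqref{eq:terms}.} The first integral is non-negative, since $\Psi$ is convex, $\Psi(0)=0$ and $\mu\le\kappa$.

For the other terms we use two facts. First, $n$ decreases on $(x,1]$, and there
$$
n(x^2/y)=(y/x)^{\beta p}n(y)\in[\,n(y),\,(y/x)\,n(y)\,].
$$
Second, $\Psi=(1+\Psi_0)^{1+\sigma}-1$ with $\Psi_0(y)=y/(2-x-y)$. So $\Psi/\Psi_0$ is increasing and at least $1$.

In particular, $n\ge n(1)$ on $[x^2,1]$, $n(x^2)\le n(1)/x$ and $\Psi(1)\ge(2+x)x^{-2}\Psi(x^2)$. The square bracket in \eqref{eq:terms} is therefore at least
$$
n(1)\Psi(x^2)\Big(Q\,\frac{2+x-x^2}{x^2}-\frac1x\Big)=n(1)\Psi(x^2)>0 .
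$$

In the principal value we pair $y\in(x,1)$ with $x^2/y$, which replaces $r$ by $1/r$. Put $t=x/y\in(x,1)$, so that $r=t^\beta\ge t$. By the two facts above,
$$
\vartheta:=\frac{(n\Psi)(x^2/y)}{(n\Psi)(y)}\le\vartheta_0:=\frac{2t-xt-x}{2-x-xt}\le 1,\qquad\text{and}\qquad\frac{t-\vartheta_0}{1+\vartheta_0}=\frac{x(1-t)}{2(1-x)} .
$$
Concavity of $t^\beta$ gives $\frac{1-t}{1-x}\ge\frac{1-r}{1-x^\beta}$. Hence
$$
2\,\frac{r-\vartheta}{1+\vartheta}\ge2\,\frac{r-\vartheta_0}{1+\vartheta_0}\ge r-t+\frac{x(1-t)}{1-x}=\frac{1-t}{1-x}-(1-r)\ge(1-r)R,
$$
and so
$$
\mathrm{p.v.}\!\int_{x^2}^1\frac{r\,n\Psi}{1-r}\,\frac{dy}y=\int_x^1\frac{r-\vartheta}{1-r}\,n\Psi\,\frac{dy}y\ge\frac R2\int_x^1(1+\vartheta)\,n\Psi\,\frac{dy}y=\frac{RS}2 .
$$

By Jensen's and Bernoulli's inequalities,
$$
\frac{F(x^\beta)}{n(1)}=\frac1\beta\int_0^1(1+R\tau)^{-\epsilon}\,d\tau\ge\frac{(1+R/2)^{-\epsilon}}\beta\ge\frac1{\bar\mu}.
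$$
Altogether,
$$
\theta\Pi-\mu\Pi>(\bar\mu-\mu)\big(S-n(1)/\bar\mu\big).
$$
If $\bar\mu\le\kappa$, the right side vanishes and we are done.

Suppose that $\bar\mu>\kappa$, that is, $(1-\nu)\beta R>2Q+2(1-\beta)$. From $1-x^\beta\ge\beta(1-x)$ we get $\beta R\le\frac x{1-x}+1-\beta$. Subtracting,
$$
\nu\beta R<\frac x{1-x}-2Q=\frac{Qx}{1-x}.
$$
Since $\int_x^1n\,dy/y=(1-x^\beta)^\nu=n(1)/(\nu\beta R)$ and $\Psi_0(x)=\frac{x}{2(1-x)}$, we conclude that
$$
S\ge\frac{\Psi_0(x)\,n(1)}{\nu\beta R}>\frac{n(1)}{2Q}\ge\frac{n(1)}\kappa>\frac{n(1)}{\bar\mu}.
$$
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Fix $b<a$ and $h$ with $2/\sigma<h<\min\{\Lambda_p,\Lambda_p(b)\}$. It suffices to find $\bar\rho\in\cC_b$ with $W_{\bar\rho}\ge h$ on $(0,1]$. Indeed, we can then let $b\to a$ and $h\to\Lambda_p$. A subsequence of the functions $\bar\rho/\bar\rho(1)$ converges in $\cC$ by the Arzel\`a--Ascoli theorem, and \eqref{eq:usc} applies.

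Let $\mathcal S$ be the set of $\rho\in\cC_b$ such that $\rho\ge x^{-b}$ on $(0,1]$ and $W_\rho(x)\le h$ wherever $\rho(x)>x^{-b}$. It contains $x^{-b}$. Since $\chi_z$ is non-increasing,
\begin{equation}\label{eq:touch}
\rho\le\tilde\rho\ \text{ and }\ \rho(x)=\tilde\rho(x)\quad\Longrightarrow\quad W_{\tilde\rho}(x)\le W_\rho(x).
\end{equation}
Hence $\mathcal S$ is closed under finite maxima. Because $p\in P$, \eqref{eq:nec} and \eqref{eq:upper} give, for $\rho\in\mathcal S$,
$$
(\Lambda_p-h)\,\rho(1)\le(\Lambda_p-h)\int_0^1\frac{\rho}{x^{\sigma}}\,dx\le\int_0^1\frac{\rho\,(W_\rho-h)}{x^{\sigma}}\,dx\le\frac4\sigma\int_0^1x^{-b-\sigma}dx<\infty .
$$
Therefore $\bar\rho=\sup\mathcal S$ belongs to $\cC_b$ and is the limit of an increasing sequence $\rho_n\in\mathcal S$.

Call $x_0\in(0,1]$ \emph{exposed} if there is a power $v=cx^{-b'}$, $0\le b'\le b$, with $v(x_0)=\bar\rho(x_0)$ and $v<\bar\rho$ elsewhere in $(0,1]$. Suppose that $W_{\bar\rho}(x_0)<h$ at such a point, and consider $\rho=\max\{\rho_n,(1+\eta)v\}\in\cC_b$. By \eqref{eq:usc} there is a $\delta\in(0,x_0)$ such that $W_\rho<h$ on $[x_0-\delta,x_0+\delta]\cap(0,1]$ whenever $0<\eta\le\delta$ and $n\ge1/\delta$. Choose first $\eta$ and then $n$ so that, in addition, $(1+\eta)v<\rho_n$ at those of the points $x_0\pm\delta$ that lie in $(0,1]$. By convexity, $\{(1+\eta)v>\rho_n\}$ is an interval, and it contains $x_0$. So $\rho=\rho_n$ on $(0,1]\setminus(x_0-\delta,x_0+\delta)$, and \eqref{eq:touch} shows that $\rho\in\mathcal S$. This contradicts $\rho(x_0)>\bar\rho(x_0)$. By \eqref{eq:usc} we conclude that $W_{\bar\rho}\ge h$ on the closure $Z\subset(0,1]$ of the set of exposed points.

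Consider a component of $(0,1]\setminus Z$, with endpoints $x_1<x_2$. On it $\bar\rho=cx^{-b'}$ for some $b'\in[0,b]$. Indeed, a convex function that is not affine on an open interval has uncountably many supporting slopes there, and only countably many supporting lines touch its graph in more than one point.

Let $b'>0$. Then $x_2\in Z$, because if $x_2=1$ this point is exposed by a constant. Either $x_1\in Z$, or $x_1=0$, in which case $\bar\rho\ge x^{-b}$ forces $b'=b$. In both cases Lemma \ref{minimum} gives $W_{\bar\rho}\ge h$ on $(x_1,x_2)$.

Let $b'=0$. Then $x_1\in Z$ and $\bar\rho$ is constant on $[x_1,1]$. For $x$ in this interval, \eqref{eq:large} holds for all $z>1$ with $y_z$ independent of $x$. As $K(\cdot,y)$ decreases on $(y,1]$, the function $x^{-\sigma}(W_{\bar\rho}-2/\sigma)$ is non-decreasing on $[x_1,1]$. Since $W_{\bar\rho}(x_1)\ge h>2/\sigma$, we get $W_{\bar\rho}\ge h$ there.
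\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first treat $p$ near $2$, using $\rho_0=(x(2-x))^{-a}\in\cC$. One has
\begin{equation}\label{eq:kelvin}
V_{2,\rho_0}=\Lambda_2w^\sharp .
\end{equation}
This is the Kelvin transform argument of \cite{BBZ} (see also \cite{D2}), which we recall. Substitute $t=x/(2-x)$ and $\tau=y/(2-y)$ in \eqref{eq:V}, and put $H(\tau)=|1+\tau|^{-a}$ and $v(\tau)=\tau^{-a/2}\mathbf 1_{\{\tau>0\}}$. Then $\rho_0^{1/2}=2^{-a}v/H$ and
$$
V_{2,\rho_0}(x)=2^{a}(1+t)^{1+\sigma}\int_\R\Big[H(\tau)-H(t)+H(t)\Big(1-\frac{v(\tau)}{v(t)}\Big)\Big]k(t-\tau)\,d\tau .
$$
The difference $H(\tau)-H(t)$ contributes zero, since $|\cdot|^{\sigma-1}$ is a multiple of the fundamental solution of $(-\Delta)^{\sigma/2}$. The rest of the integral equals $H(t)\Lambda_2t^{-\sigma}/2$, which gives \eqref{eq:kelvin}.

We also need that, for $1<p\le2$ and $0\le\tilde r<r$,
\begin{equation}\label{eq:F}
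F(r)-F(\tilde r)\le4r(1-\tilde r/r)^\nu .
\end{equation}
For $r\le1/2$ this follows from $F'\le2$. For $r\ge1/2$ it follows from $F(r)-F(\tilde r)\le2(r-\tilde r)^\nu$.

\begin{lemma}\label{near}
The set $P$ contains all $p\le2$ sufficiently close to $2$.
\end{lemma}

\begin{proof}
For such $p$ the number $\nu-\sigma-\alpha$ is close to $a/2>0$. So $W_p:=x^\sigma V_{p,\rho_0}$ is given by \eqref{eq:V} and is jointly continuous in $p$ and $x\in(0,1]$. Apply \eqref{eq:diff} with $\tilde\rho=x^{-a}\mathbf 1_{\{x>0\}}$. We have $r_y>\tilde r_y$ only for $x<y<2$. There $1-\tilde r_y/r_y\le y-x$ and $r_y\le2x^\alpha(y-x)^{-\alpha}(2-y)^{-\alpha}$. Thus \eqref{eq:F} yields
$$
W_p(x)\ge\Lambda_p-Cx^{\sigma+\alpha}
$$
with $C$ independent of $p$. Let $B=\frac2\sigma(1+x^\sigma(2-x)^{-\sigma})$ be the contribution of $y\notin I$ to $W_p$. Then there is an $x_0>0$ such that $W_p-B\ge D_2/2$ on $(0,x_0]$ for all $p$ close to $2$.

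For $0<c<1$ let $\rho=(\rho_0^{1/p}-c)^p\mathbf 1_I$. Subtracting $c$ does not change differences within $I$, so
$$
\widetilde W_p:=x^\sigma V_{p,\rho}=B+(W_p-B)(1-c\rho_0^{-1/p})^{-\nu}.
$$
In particular, $\widetilde W_p\ge W_p+\frac12c\nu D_2x^\alpha$ on $(0,x_0]$. By \eqref{eq:kelvin} we have $W_2>\Lambda_2$ on $(0,1]$, so we can fix $c$ so small that $\widetilde W_2>\Lambda_2$ on $(0,1]$. There is then an $x_1>0$ such that $\widetilde W_p\ge\Lambda_p$ on $(0,x_1]$ for all $p$ close to $2$. By continuity the same holds on $[x_1,1]$. The remark after Proposition \ref{hardy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $u$, both sides of \eqref{eq:H} are continuous in $p\geq1$, so $P$ is closed. Let $p_*(\sigma)=\min P$. By Lemma \ref{near}, $p_*<2$. Testing \eqref{eq:H} with approximations of $\mathbf 1_I$, as in \cite{BSZ}, we find
\begin{equation}\label{eq:indicator}
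D_p\le\tfrac2\sigma(2^a-1)\qquad\text{for }p\in P .
\end{equation}
Since $D_1=2/\sigma$, it follows that $p_*>1$. Proposition \ref{super} provides $\rho\in\cC$ with $V_{p_*,\rho}\ge\Lambda_{p_*}d^{-\sigma}$. By \eqref{eq:mono} and \eqref{eq:gs}, every $p>p_*$ belongs to $P$. Thus $P=[p_*,\infty)$.

To prove (a) we integrate over lines, following \cite{LS}. In polar coordinates the left side of \eqref{eq:main} equals
\begin{equation}\label{eq:lines}
\frac12\int_{\Sph^{N-1}}\int_{e^\perp}\cE_p[\,t\mapsto u(x'+te)\,]\,dx'\,de .
\end{equation}
Each line meets $\Omega$ in an interval. Inequality \eqref{eq:H} carries over to every bounded interval by scaling, and to unbounded ones by exhaustion. So for $p\in P$ the quantity \eqref{eq:lines} is at least
$$
\frac{\Lambda_p}2\int_\Omega|u|^p\int_{\Sph^{N-1}}\min\{\delta_e,\delta_{-e}\}^{-\sigma}\,de\,dx .
$$
Let $e_x$ be the unit normal of a supporting hyperplane at a boundary point nearest to $x$. Then $\min\{\delta_e,\delta_{-e}\}\le d_\Omega/|e\cdot e_x|$. Since $\frac12\int|e\cdot e_x|^\sigma de=A_{N,\sigma}$, we obtain \eqref{eq:main}. For $p>1$ the best constant of a convex set never exceeds that of the half-space \cite[Rem.~6.4]{BBZ}, so the constant is optimal.

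To prove (b), let $f\in C_0^\infty(I)$ violate \eqref{eq:H} with $w=d^{-\sigma}$. This settles $N=1$. For $N\ge2$ we use product functions, as in \cite{FS}. Let $u_n(x)=n^{-(N-1)/p}\zeta(x'/n)f(x_N)$ with $\zeta\in C_0^\infty(\R^{N-1})$ and $\|\zeta\|_p=1$. The left side of \eqref{eq:main} equals
$$
\int_{\R^N}\big\|\zeta(\cdot+h'/n)\otimes f(\cdot+h_N)-\zeta\otimes f\big\|_p^p\,\frac{dh}{|h|^{N+\sigma}},
$$
which tends to $A_{N,\sigma}\cE_p[f]$ by dominated convergence. Hence \eqref{eq:main} fails in the slab for large $n$. It then fails in any bounded open convex subset of the slab that contains the support of $u_n$, because $d_\Omega$ is no larger there.
\end{proof}

\subsection{Proofs of Theorems \ref{strong} and \ref{size}}

For $x\in(0,1]$ put $X=1-x$ and $m=1-X^2$, so that $\rho_0=m^{-a}$ and $w^\sharp=(2/m)^\sigma$. Let $Y_-=\sqrt{1-m/\lambda}$ and $Y_+=\sqrt{(1-\lambda m)_+}$. Integrating $k$ over the level sets of $\rho_0$ gives
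\begin{multline}\label{eq:explicit}
\sigma\gamma_{\rho_0}(x,z)=(1+z)\big((1-X)^{-\sigma}+(1+X)^{-\sigma}\big)-z\big((Y_--X)^{-\sigma}+(Y_-+X)^{-\sigma}\big)\\
+\big((X-Y_+)^{-\sigma}-(X+Y_+)^{-\sigma}\big)\mathbf 1_{\{\lambda m<1\}} .
\end{multline}

\begin{proof}[Proof of Theorem \ref{strong}]
By \eqref{eq:lines} and the product functions above, \eqref{eq:strong} holds for all convex $\Omega$ if and only if \eqref{eq:H} holds with $w=w^\sharp$. For $p=1$ it fails, because $w^\sharp\ge d^{-\sigma}$ and $1\notin P$.

Let $\Gamma=\gamma_{\rho_0}(x,\cdot)-w^\sharp(x)\gamma_0$. By Lemma \ref{shape}, $\Gamma$ is strictly increasing for $\lambda m\ge1$. Its limit at infinity is positive, since $w^\sharp<x^{-\sigma}+(2-x)^{-\sigma}$. We claim that $\Gamma\le0$ for $\lambda m<1$.

The function $g(\eta)=2^\sigma-(X+\sqrt{1-\eta})^\sigma$ is non-negative, increasing and convex on $[0,1]$. Using $X^2-Y_+^2=(\lambda-1)m$ and $Y_-^2-X^2=(1-1/\lambda)m$ in \eqref{eq:explicit}, we find
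\begin{align*}
\sigma m^\sigma(\lambda-1)^\sigma\Gamma={}&\big[(1+z)(\lambda-1)^\sigma(1-X)^\sigma-(X-Y_+)^\sigma-\lambda(Y_--X)^\sigma\big]\\
&+\big[\lambda g(m/\lambda)-g(\lambda m)-(1+z)(\lambda-1)^\sigma g(0)\big].
\end{align*}
The first bracket is non-positive, because $X-Y_+\ge(\lambda-1)(1-X)$ and $Y_--X\ge(1-1/\lambda)(1-X)$. The second is non-positive, because
$$
\lambda g(m/\lambda)\le g(m)+(\lambda-1)g(0)\le g(\lambda m)+z(\lambda-1)^\sigma g(0).
$$
This proves the claim, so Lemma \ref{compare} applies to $\Gamma$.

By \eqref{eq:kelvin}, $\int\Gamma\,d\pi_2=0$. Therefore $V_{p,\rho_0}\ge\Lambda_pw^\sharp$ everywhere if $p\ge2$, and $V_{p,\rho_0}<\Lambda_pw^\sharp$ everywhere if $1<p<2$. The theorem now follows from \eqref{eq:gs} and \eqref{eq:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
\emph{The limit $\sigma\to0$.} Let $p=7/4$ and $\Gamma_\sigma=\gamma_{\rho_0}-x^{-\sigma}\gamma_0$. By \eqref{eq:nec} it suffices to show that $\int\!\int_0^1\rho_0\Gamma_\sigma\,dx\,d\pi_p<0$ for small $\sigma$. By Lemma \ref{shape}, $\Gamma_\sigma\le0$ if $\lambda m<1$. Otherwise
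$$
\sigma\Gamma_\sigma\le1-\big(\lambda^a-(\lambda-1)^a\big)\le1-a\lambda^{-\sigma}\le\sigma(1+\log z).
$$
For $\sigma\le1/2$ the integrand thus has the integrable majorant $m^{-1}(1+\log z)\mathbf 1_{\{m\ge z^{-2}\}}$. By \eqref{eq:explicit}, $\Gamma_\sigma$ converges almost everywhere to
$$
\Gamma_0=\begin{cases}2\log\frac{X+Y}{1+X}&\text{if }zm<1,\\[2pt] \log\frac{(z-1)(1-X)}{1+X}&\text{if }zm\ge1,\end{cases}\qquad Y=\sqrt{1-zm}.
$$
Let $J(z)=\int_0^1\Gamma_0\,dX/m$. By Fatou's lemma it suffices to show that $\int J\,d\pi_p<0$.

The substitution $r=(1-X)/(1+X)$ gives $J(1)=\int_0^1\log(1-r)\,dr/r=-\pi^2/6$. Since $X\,dX/(Ym)=dY/(1-Y^2)$,
$$
(z-1)J'(z)=\int_0^1\Big(1-\frac XY\mathbf 1_{\{zm<1\}}\Big)\frac{dX}m=\lim_{X\to1}(\operatorname{artanh}X-\operatorname{artanh}Y)=\frac{\log z}2 .
$$
Expand $\pi_p((z,\infty))=\sum_{j\ge1}c_jz^{-4j/7}$. Here $c_j>0$, $c_1=3/4$, $c_2=3/32$ and $\sum_{j\ge3}c_j=5/32$. Also
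$$
\int_1^\infty\frac{z^{-t}\log z}{z-1}\,dz=\sum_{n\ge0}\frac1{(t+n)^2}\le\frac1{t^2}+\frac1{t+1/2}.
$$
The right side is less than $4$ for $t=4/7$, less than $7/5$ for $t=8/7$, and less than $4/5$ for $t\ge12/7$. Hence
$$
2\int J\,d\pi_p\le-\frac{\pi^2}3+3+\frac{21}{160}+\frac18<0 .
$$

\emph{The lower bound as $\sigma\to1$.} From $r^{-\alpha}-1\ge\alpha(1-r)$ we get $D_p\ge2\alpha^p/(\nu+a)$. For $p=p_*<2$, inequality \eqref{eq:indicator} then yields $a^\nu\le4(\nu+a)/\sigma$. Since $a=e^{-L}$, this excludes $\nu\le(1-\eta)L^{-1}\log L$ for any fixed $\eta>0$ and large $L$.

\emph{The upper bound as $\sigma\to1$.} Let $0<\nu\le1/2\le\sigma$. Below, $c$ and $C$ denote positive absolute constants. For $1/2<\ell<1$ put $\psi=\min\{d,\ell\}$, so that $\psi^{-a}\in\cC$, and let $T_\ell=V_{p,\psi^{-a}}-\Lambda_pd^{-\sigma}$. For $x<\ell$, \eqref{eq:diff} and \eqref{eq:F} give
\begin{align*}
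T_\ell(x)&\ge2\int_2^\infty F\big((x/y)^\alpha\big)k(x-y)\,dy-8\int_\ell^2\Big(\frac x{\psi(y)}\Big)^\alpha\Big(\alpha\log\frac y{\psi(y)}\Big)^\nu k(x-y)\,dy\\
&\ge cF\big((x/3)^\alpha\big)-Ca^\nu x^\alpha(\ell-x)^{\nu-1},
\end{align*}
where we used $\log(y/\psi(y))\le4(y-\ell)$ for $\ell<y<3/2$. Here $F((x/3)^\alpha)\ge c\nu x^\alpha$, and also $F((x/3)^\alpha)\ge1-3a^\nu$ if $x\ge1/4$. For $\ell<x\le1$, \eqref{eq:V} gives
\begin{align*}
T_\ell(x)&=\frac{2}{\sigma(2-x)^{\sigma}}-\frac{D_p}{x^\sigma}-2\int_0^\ell\big((\ell/y)^\alpha-1\big)^\nu K(x,y)\,dy\\
&\ge1-2D_p-Ca^\nu(x-\ell)^{\nu-1}.
\end{align*}
Moreover, $r^{-\alpha}-1\le\alpha r^{-\alpha}\log(1/r)$ shows that $D_p\le Ca^\nu/\nu$. Consequently,
$$
\int_{1/2}^1T_\ell(x)\,d\ell\ge\begin{cases}(c\nu-Ca^\nu)\,x^\alpha&\text{if }0<x\le1/4,\\ c-Ca^\nu/\nu&\text{if }1/4<x\le1.\end{cases}
$$
Averaging \eqref{eq:gs} over $\ell$, we see that $p\in P$ as soon as $a^\nu/\nu\le c/C$. For $\nu=L^{-1}\log L$ we have $a^\nu/\nu=1/\log L$. Hence $p_*\le1+L^{-1}\log L$ for all large $L$.
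\end{proof}

\end{document}
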